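\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage[margin=28mm]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{claim}[thm]{Claim}
\newtheorem*{problem*}{Open problem}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\calF}{\mathcal{F}}
\DeclareMathOperator{\Top}{top}
\let\leq\leqslant
\let\geq\geqslant

\title{Centered colorings in minor-closed graph classes: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In a \emph{$p$-centered} coloring of a graph, each connected subgraph that
receives at most $p$ colors has a uniquely colored vertex. Hodor, La, Micek,
and Rambaud showed that for fixed $t$, all $K_t$-minor-free graphs have such
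colorings with $\Oh(p^{t-1})$ colors. We give a short proof of their theorem.
It starts from the same form of the graph minor structure theorem as theirs,
and assumes no other result.
\end{abstract}

\maketitle

\section{Introduction}

Fix a positive integer $p$. A vertex coloring of a graph $G$ is called
\emph{$p$-centered} when each connected subgraph $H$ receiving at most $p$
colors has a vertex whose color occurs nowhere else in $H$. The smallest number
of colors in such a coloring is written $\chi_p(G)$. These parameters come from
the work of Ne\v{s}et\v{r}il and Ossona de Mendez~\cite{NO08}, where they
characterize classes of bounded expansion. Our aim is a short proof of the
following theorem of Hodor, La, Micek, and Rambaud.

\begin{thm}[\cite{HLMR24}]\label{thm:main}
For each integer $t\geq2$ there is an integer $\gamma$ such that all
$K_t$-minor-free graphs $G$ and all positive integers $p$ satisfy
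\[
  \chi_p(G)\leq \gamma\cdot p^{t-1}.
\]
\end{thm}

The first polynomial bound is due to Pilipczuk and Siebertz~\cite{PS21}. Its
degree depends on the constants in the structure theorem of Robertson and
Seymour~\cite{GM16}. A construction of D\k{e}bski, Felsner, Micek, and
Schr\"oder~\cite{DFMS21} shows that the degree cannot be lower than $t-2$. In a
later article~\cite{HLMR26}, Hodor et al.\ place Theorem~\ref{thm:main} in a
general framework that treats arbitrary excluded minors.

The proof in~\cite{HLMR24} adapts a construction of Illingworth, Scott, and
Wood~\cite{ISW}. Parts are deleted from the graph one at a time, so that each
remaining component is adjacent to at most $t-2$ of them. Each part is a hitting
set for a family of connected subgraphs. Most of the effort goes into a lemma on
\emph{good colorings}. It supplies hitting sets that can be colored with
$\Oh(p)$ colors and that also satisfy a connectivity condition, so that the new
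part can be represented by two contracted vertices in the induction. To obtain
both properties, the tree decompositions of all torsos are glued together, the
result is refined into a natural tree decomposition, the apices and adhesion sets
are projected onto this refinement, and two closures under lowest common
ancestors are taken.

Our proof uses neither that lemma nor any of these steps. We record the structure
theorem as a depth function on the vertices, and find each part by a greedy
descent. Go as deep as possible without lowering the packing number of the
family, cut off that region with a bounded separator, and delete an
inclusion-minimal hitting set at its top. After boundedly many repetitions the
whole family is hit. In place of the connectivity condition, we let a part be
represented by boundedly many connected sets. The key observation is that the
number of these sets can grow only when we pass through a bounded separator, and
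at that moment it can be reset. The price is a larger constant $\gamma$.

Several ingredients are borrowed. The overall plan, the use of layer numbers
modulo $p+1$, and the pigeonhole argument in Claim~\ref{claim:packing}
follow~\cite{HLMR24}. Joining a minimal hitting set to a discarded branch set, as
in Claim~\ref{claim:top}, is an idea from~\cite{ISW} with roots in the work of
Alon, Seymour, and Thomas~\cite{AST90}. Lemma~\ref{lem:PS} is a restatement of
the bound of~\cite{PS21} for graphs of bounded treewidth. We prove all of these
below. The only statement used without proof is the structure theorem in its
layered form (Theorem~\ref{thm:structure}), which~\cite{HLMR24} also takes as
given.

For weak coloring numbers, the analogous bound has an elementary
proof~\cite{HOQRS17}. We do not know of such a proof for centered colorings.

\begin{problem*}
Can Theorem~\ref{thm:main} be proved without the graph minor structure theorem?
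\end{problem*}

\section{Outline}\label{sec:outline}

Graphs are finite and simple, and $[m]=\{1,\dots,m\}$. The words \emph{connected}
and \emph{component}, applied to a set of vertices, refer to the subgraph it
induces. Connected sets are nonempty. The \emph{neighbors} of a set $S$ are the
vertices outside $S$ that are adjacent to a vertex of $S$. They form the set
$N(S)$.

A \emph{tree decomposition} of $G$ assigns a \emph{bag} $W_x\subseteq V(G)$ to
each node $x$ of a tree, so that the ends of each edge share a bag and the nodes
whose bags contain a given vertex form a nonempty subtree. It follows that the
nodes whose bags meet a given connected set form a subtree too. The
\emph{adhesion} is the maximum of $|W_x\cap W_y|$ over adjacent nodes $x,y$. A
\emph{layering} is a map $V(G)\to\NN$ that changes by at most one along each edge,
and its fibers are the \emph{layers}. A graph has \emph{layered treewidth} at
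most $c$ if it has a tree decomposition and a layering in which each bag has at
most $c$ vertices in each layer. The \emph{torso} of $W$ in $G$ is the graph on
$W$ in which two vertices are adjacent when some path of $G$ joins them and has
no internal vertex in $W$.

The next statement combines the structure theorem with the bound of Dujmovi\'c,
Morin, and Wood on the layered treewidth of almost-embeddable graphs.

\begin{thm}[\cite{GM16,DMW17}]\label{thm:structure}
For each $t$ there is a positive integer $a$ with the following property. Every
$K_t$-minor-free graph $G$ has a tree decomposition of adhesion at most $a$ in
which each bag $W_x$ contains a set $A_x$ of at most $a$ vertices whose deletion
from the torso of $W_x$ leaves a graph of layered treewidth at most $a$.
\end{thm}

We use it in the following form. Consider a map $h\colon V(G)\to\NN$, and call
$h(v)$ the \emph{depth} of $v$. For a nonempty set $S$, put
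\[
  h(S)=\min_{v\in S}h(v)
  \qquad\text{and}\qquad
  \Top(S)=\{v\in S\mid h(v)=h(S)\}.
\]
Let $G_j$ be the torso of $\{v\mid h(v)=j\}$ in $G[\{v\mid h(v)\geq j\}]$. We call
$h$ a \emph{$c$-hierarchy} if
\begin{enumerate}[label=(h\arabic*)]
  \item\label{h:small} every connected set $S$ has at most $c$ neighbors of depth
    less than $h(S)$, and
  \item\label{h:ltw} every $G_j$ has layered treewidth at most $c$.
\end{enumerate}

\begin{lemma}\label{lem:hierarchy}
For each $t$ there is a positive integer $c$ such that every $K_t$-minor-free
graph has a $c$-hierarchy.
\end{lemma}

Theorem~\ref{thm:main} is trivial for $t=2$, as $G$ then has no edges. For the
rest of the paper, fix $t\geq3$, the constant $c$ of Lemma~\ref{lem:hierarchy},
and a $K_t$-minor-free graph $G$ with a $c$-hierarchy $h$. Set
\[
  k=t-2 \qquad\text{and}\qquad d=(t-1)(3c)^{k}.
\]
For each $G_j$, fix a tree decomposition and a layering as in~\ref{h:ltw}. Let
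$\lambda(v)$ be the number of the layer of $v$ in $G_{h(v)}$. Splitting the paths
of a set $S$ at their vertices in $\Top(S)$ shows that
\begin{equation}\label{eq:top}
  \text{if $S$ is connected in $G$, then $\Top(S)$ is connected in $G_{h(S)}$.}
\end{equation}

A \emph{$k$-elimination} is an ordered partition $(P_1,\dots,P_n)$ of $V(G)$ such
that each part $P_j$ lies in a single component $C_j$ of $P_j\cup\dots\cup P_n$,
and $N(C_j)$ meets at most $k$ parts. The first coordinate of our coloring will
single out the first part that meets a given connected set.

\begin{lemma}[\cite{PS21}]\label{lem:PS}
For every $k$-elimination $(P_1,\dots,P_n)$ and every positive integer $p$, there
is a coloring $\xi$ of $[n]$ with at most $\binom{p+k}{k}$ colors such that the
following holds. If $H$ is a connected set and
$I=\{j\mid P_j\cap H\neq\emptyset\}$ receives at most $p$ colors, then the color
of $\min I$ is unique in $I$.
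\end{lemma}

The other coordinates must single out a vertex within that part. A subset $Z$ of
a connected set $K$ is \emph{thin in $K$} if
\begin{itemize}
  \item $|Z|\leq c$, or
  \item $Z\subseteq\Top(K)$ and $Z$ has at most $cd$ vertices in each layer.
\end{itemize}
A \emph{round} on a set $U$ deletes from each component $K$ of $U$ a possibly
empty set that is thin in $K$. A set $P$ is \emph{$m$-removable from $U$} if it
consists of the vertices deleted in some sequence of at most $m$ rounds starting
from $U$. The following lemma is the core of the proof.

\begin{lemma}\label{lem:partition}
$G$ has a $k$-elimination in which each $P_j$ is $2d$-removable from $C_j$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $(P_1,\dots,P_n)$ from Lemma~\ref{lem:partition} and $\xi$ from
Lemma~\ref{lem:PS}. For each part, fix the rounds that remove it, and let
$r(v)\in[2d]$ be the round in which $v$ is deleted. On each thin set $Z$ deleted
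in these rounds, choose a map $\psi\colon Z\to[cd]$ that is injective if
$|Z|\leq c$, and injective within each layer otherwise. Give $v\in P_j$ the color
\[
  \big(\xi(j),\ r(v),\ \psi(v),\ \lambda(v)\bmod(p+1)\big).
\]
The number of colors is at most
\[
  \binom{p+k}{k}\cdot 2d\cdot cd\cdot(p+1)
  \leq 2cd^2(p+1)^{t-1}\leq 2^tcd^2\cdot p^{t-1}.
\]

Suppose that a connected set $H$ receives at most $p$ colors. Let $P_j$ be the
first part meeting $H$, so that $H\subseteq C_j$. In the removal of $P_j$,
consider the first round that deletes a vertex $u\in H$. Just before this round,
$H$ lies in a single component $K$. Let $Z$ be the thin set deleted from $K$, so
that $u\in Z$.

Let $v\in H$ have the same color as $u$. We show that $v=u$. By
Lemma~\ref{lem:PS} we have $v\in P_j$, and then $r(v)=r(u)$ gives $v\in Z$. If
$|Z|\leq c$, then $\psi(v)=\psi(u)$ gives $v=u$. Otherwise $u,v\in\Top(K)$, and so
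$u,v\in\Top(H)$. By~\eqref{eq:top}, the values of $\lambda$ on $\Top(H)$ form an
interval of integers. This interval misses a residue modulo $p+1$, so it has at
most $p$ elements. Hence the congruent numbers $\lambda(u)$ and $\lambda(v)$ are
equal, and again $\psi(v)=\psi(u)$ gives $v=u$.
\end{proof}

Section~\ref{sec:prelim} contains the routine proofs of
Lemmas~\ref{lem:hierarchy} and~\ref{lem:PS}. Lemma~\ref{lem:partition} is proved
in Sections~\ref{sec:frames} and~\ref{sec:part}.

\section{Preliminaries}\label{sec:prelim}

\begin{proof}[Proof of Lemma~\ref{lem:hierarchy}]
Apply Theorem~\ref{thm:structure} and put $c=2a$. Name the nodes of the tree
$1,2,\dots$ so that each $[i]$ induces a subtree. For a vertex $v$, take the least
$i$ with $v\in W_i$. Set $h(v)=2i$ if $v\in A_i$, and $h(v)=2i+1$ otherwise.

Let $S$ be connected with $h(S)\in\{2i,2i+1\}$. The nodes whose bags meet $S$ form
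a subtree that contains $i$ and avoids $[i-1]$. A neighbor of $S$ of depth less
than $2i$ lies in a bag of this subtree and in one of $W_1,\dots,W_{i-1}$. It
therefore lies in both bags of the edge joining $i$ to $[i-1]$, so there are at
most $a$ such neighbors. The vertices of depth $2i$ lie in $A_i$,
and~\ref{h:small} follows.

The graph $G_{2i}$ has at most $a$ vertices. No vertex of depth greater than
$2i+1$ lies in $W_i$, so $G_{2i+1}$ is a subgraph of the torso of $W_i$, and it
avoids $A_i$. This gives~\ref{h:ltw}.
\end{proof}

The count in the next proof goes back to Grohe, Kreutzer, Rabinovich, Siebertz,
and Stavropoulos~\cite{GKRSS18}.

\begin{proof}[Proof of Lemma~\ref{lem:PS}]
Draw an arc $j\to i$ when $P_i$ meets $N(C_j)$. In this case $i<j$ and
$C_j\subseteq C_i$. Thus $C_j\subseteq C_x$ whenever $x$ is reachable from $j$,
and so
\begin{equation}\label{eq:arcs}
  \text{if $j\to i$ and $x>i$ is reachable from $j$, then $x\to i$.}
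\end{equation}
Consider any digraph on integers with decreasing arcs, out-degrees at most $k$,
and property~\eqref{eq:arcs}. We show by induction on $p+k$, for $p,k\geq0$, that
a vertex $j$ reaches at most $\binom{p+k}{k}$ vertices within $p$ steps, itself
included. This is clear if $p=0$ or $j$ has no out-neighbor. Otherwise, let $i$ be
the least out-neighbor of $j$.

By~\eqref{eq:arcs}, all vertices greater than $i$ that are reachable from $j$ have
an arc to $i$. They induce a digraph with out-degrees at most $k-1$, so at most
$\binom{p+k-1}{k-1}$ of them are reached within $p$ steps. Now take a path of at
most $p$ arcs from $j$ to some $z\leq i$, and let $x\to y$ be its arc with
$y\leq i<x$. If $y<i$, then $x\neq j$ and $x\to i$, and~\eqref{eq:arcs} gives
$i\to y$. So whether $y=i$ or $y<i$, the vertex $i$ reaches $z$ within $p-1$
steps. There are at most $\binom{p+k-1}{k}$ such vertices $z$, and the two bounds
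add up to $\binom{p+k}{k}$.

We can therefore color $1,\dots,n$ greedily with $\binom{p+k}{k}$ colors so that
no color repeats on a directed path of at most $p$ arcs. Let $H$ and $I$ be as in
the statement. For each $j\in I$ other than $\min I$, the set $H$ meets $C_j$
without being contained in it. Hence $H$ meets $N(C_j)$, and $j$ has an
out-neighbor in $I$. Repeating this yields a directed path in $I$ from $j$ to
$\min I$. It carries at most $p$ colors, so it has fewer than $p$ arcs. Thus
$\xi(j)\neq\xi(\min I)$.
\end{proof}

Large thin sets come from the folklore Helly property of subtrees;
compare~\cite[(8.7)]{GM5}.

\begin{lemma}\label{lem:helly}
Let $D$ be a connected set, and let $\calF$ be a family of connected subsets of
$D$ that all meet $\Top(D)$. If $\calF$ has no $d+1$ pairwise disjoint members,
then some $Y\subseteq\Top(D)$ with at most $cd$ vertices in each layer meets every
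member of $\calF$.
\end{lemma}

\begin{proof}
Consider the tree decomposition of $G_{h(D)}$. For $F\in\calF$, the nodes whose
bags meet $\Top(F)$ form a subtree $T_F$, by~\eqref{eq:top}. If $F,F'\in\calF$
intersect, then $\Top(F)\cup\Top(F')=\Top(F\cup F')$ is connected in $G_{h(D)}$,
so some bag meets both $\Top(F)$ and $\Top(F')$. Hence no $d+1$ of the subtrees
$T_F$ are pairwise disjoint.

Root the tree. Choose a subtree $T_F$ whose root is lowest, mark that root,
discard all subtrees containing it, and repeat. The chosen subtrees are pairwise
disjoint, so at most $d$ nodes are marked, and every $T_F$ contains one. Let $Y$
consist of the vertices of $D$ in the bags of marked nodes.
\end{proof}

\section{From one part to the whole partition}\label{sec:frames}

While building the partition, we represent the parts adjacent to a component by
disjoint sets that lie outside it and have few components. A \emph{frame} of a
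connected set $C$ is a tuple $(B_1,\dots,B_k)$ of pairwise disjoint, possibly
empty subsets of $V(G)-C$ that cover $N(C)$ and satisfy, for each $i$:
\begin{enumerate}[label=(f\arabic*)]
  \item\label{f:comp} $B_i$ has at most $3c$ components;
  \item\label{f:deep} every connected subset of $C-\Top(C)$ has at most $2c$
    neighbors in $B_i$.
\end{enumerate}
Condition~\ref{f:comp} lets us use the excluded minor. Condition~\ref{f:deep}
provides the reset mentioned in the introduction: once we move to a connected set
below $\Top(C)$, only $2c$ vertices of $B_i$ matter.

Given $C$ and a frame of $C$, write $\partial K=N(K)\cap C$ for $K\subseteq C$. A
connected set $K\subseteq C$ is \emph{settled} if there are $i\in[k]$ and a set
$B$ such that
\[
  N(K)\cap B_i=\emptyset,\qquad \partial K\subseteq B\subseteq B_i\cup(C-K),
\]
and~\ref{f:comp} and~\ref{f:deep} hold with $K$ and $B$ in place of $C$ and $B_i$.
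Replacing $B_i$ by $B$ then gives a frame of $K$. Indeed, the sets remain
disjoint, avoid $K$, and cover $N(K)$, and the unchanged ones
satisfy~\ref{f:deep} because $K-\Top(K)\subseteq C-\Top(C)$.

\begin{lemma}\label{lem:part}
For every connected set $C$ with a frame, there is a nonempty set $P$ that is
$2d$-removable from $C$ and such that all components of $C-P$ are settled.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:partition}]
We choose the parts in order. We maintain that each component $C$ of the set of
unassigned vertices has a frame in which each set $N(C)\cap B_i$ meets at most one
part. In particular, $N(C)$ meets at most $k$ parts. At the start, all $B_i$ are
empty.

While some component $C$ remains, let the next part be the set $P$ from
Lemma~\ref{lem:part}. Each component $K$ of $C-P$ is settled, so it gets a frame
by replacing some $B_i$ with a set $B$. The invariant is preserved, since
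$N(K)\cap B=\partial K\subseteq P$ and $N(K)\cap B_j\subseteq N(C)\cap B_j$ for
$j\neq i$.
\end{proof}

\section{Constructing one part}\label{sec:part}

It remains to prove Lemma~\ref{lem:part}. Fix a connected set $C$ with a frame
$(B_1,\dots,B_k)$. A subset of $C$ is \emph{full} if it is connected and has a
neighbor in every $B_i$. For $S\subseteq C$, let $\nu(S)$ be the largest number of
pairwise disjoint full subsets of $S$. Taking $B=\partial K$ shows that
\begin{equation}\label{eq:settled}
  \text{a connected set $K\subseteq C$ is settled if it is not full and
  $|\partial K|\leq2c$.}
\end{equation}

\begin{claim}\label{claim:packing}
$\nu(C)\leq d$.
\end{claim}

\begin{proof}
Suppose that $\nu(C)>(t-1)(3c)^k$. By~\ref{f:comp} and the pigeonhole principle,
there are disjoint full sets $F_1,\dots,F_t$ and a component $L_i$ of each $B_i$
such that every $F_j$ has a neighbor in every $L_i$. As $C$ is connected, we can
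enlarge the sets $F_j$ inside $C$, keeping them connected and disjoint, until two
of them are adjacent, say $F_{t-1}$ and $F_t$. Contracting each of
\[
  F_1\cup L_1,\ \dots,\ F_{t-2}\cup L_{t-2},\ F_{t-1},\ F_t
\]
gives a $K_t$ minor of $G$, a contradiction.
\end{proof}

A \emph{branch} is a connected set $D\subseteq C$ such that all vertices of
$\partial D$ have depth less than $h(D)$. Thus $C$ is a branch, and
by~\ref{h:small} every branch $D$ has $|\partial D|\leq c$. We first deal with the
top of a single branch.

\begin{claim}\label{claim:top}
Every branch $D$ has a subset $Y\subseteq\Top(D)$, thin in $D$, such that all
components of $D-Y$ that meet $\Top(D)$ are settled.
\end{claim}

\begin{proof}
Let $\calF$ be the family of full subsets of $D$ that meet $\Top(D)$. By
Claim~\ref{claim:packing} and Lemma~\ref{lem:helly}, some $Y\subseteq\Top(D)$ that
is thin in $D$ meets all members of $\calF$. Choose $Y$ inclusion-minimal. Let $K$
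be a component of $D-Y$ that meets $\Top(D)$. Then $K$ is not full, so we can fix
$i$ with $N(K)\cap B_i=\emptyset$.

For each $y\in Y$, minimality gives $F\in\calF$ with $F\cap Y=\{y\}$. Let $Q_y$ be
the vertex set of a path in $F$ from $y$ to a vertex adjacent to $B_i$. The set
$Q_y-\{y\}$ is either empty or contained in a component of $D-Y$ that has a
neighbor in $B_i$. Hence $Q_y$ avoids $K$. Put
\[
  B=R\cup\bigcup_{y\in Y}Q_y,
  \qquad\text{where}\qquad
  R=\begin{cases}
      B_i & \text{if $D=C$,}\\
      \partial D\cup(N(D)\cap B_i) & \text{if $D\neq C$.}
    \end{cases}
\]
In both cases $R$ contains $\partial D$ and $N(D)\cap B_i$, and we have
\[
  \partial K\subseteq\partial D\cup Y\subseteq B\subseteq B_i\cup(C-K).
\]

We check~\ref{f:comp} for $B$. Each $Q_y$ is connected and has a neighbor in $R$,
so it is enough that $R$ has at most $3c$ components. For $D=C$, this
is~\ref{f:comp} for $B_i$. For $D\neq C$, the set $\partial D$ is nonempty, so
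$h(D)>h(C)$. Then~\ref{f:deep} applies to $D$ and gives $|R|\leq c+2c$.

We check~\ref{f:deep} for $K$ and $B$. Let $S\subseteq K-\Top(K)$ be connected.
Its neighbors in $B$ lie in $N(K)\cap B=\partial K\subseteq\partial D\cup Y$, so
they have depth at most $h(D)=h(K)<h(S)$. By~\ref{h:small}, there are at most $c$
of them.
\end{proof}

We now carry out the descent.

\begin{claim}\label{claim:descent}
For every branch $E$, there is a set $P$ that is $2\nu(E)$-removable from $E$ and
such that all components of $E-P$ are settled.
\end{claim}

\begin{proof}
We use induction on $\nu(E)$. If $\nu(E)=0$, then $E$ is settled
by~\eqref{eq:settled}, and we take $P=\emptyset$. Otherwise, let $D\subseteq E$ be
an inclusion-minimal branch with $\nu(D)=\nu(E)$. In the first round, delete
$E\cap\partial D$, which has at most $c$ vertices. Now $D$ is a component. In the
second round, delete from $D$ the set $Y$ of Claim~\ref{claim:top}. Each component
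$K$ of what is left of $E$ is of one of three kinds.
\begin{enumerate}[label=(\roman*)]
  \item \emph{$K$ is disjoint from $D$.} Then $K$ is not full, because
    $\nu(D)=\nu(E)$. Also $\partial K\subseteq\partial E\cup\partial D$, so $K$ is
    settled by~\eqref{eq:settled}.
  \item \emph{$K\subseteq D$ and $K$ meets $\Top(D)$.} Then $K$ is settled by the
    choice of $Y$.
  \item \emph{$K\subseteq D-\Top(D)$.} The vertices of
    $\partial K\subseteq\partial D\cup Y$ have depth at most $h(D)<h(K)$. So $K$
    is a branch properly contained in $D$, and $\nu(K)<\nu(E)$ by the choice
    of~$D$.
\end{enumerate}
Apply the induction hypothesis to all components of the third kind, running their
rounds in parallel. This takes at most $2\nu(E)-2$ further rounds and leaves only
settled components.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:part}]
If $C$ is not full, then none of its subsets is, and by~\eqref{eq:settled} any
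one-vertex subset of $C$ can serve as $P$. If $C$ is full, apply
Claim~\ref{claim:descent} with $E=C$. The resulting set $P$ is $2d$-removable from
$C$ by Claim~\ref{claim:packing}. It is nonempty because a full set is not
settled.
\end{proof}

\end{document}
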